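\documentclass{amsart}
\usepackage[letterpaper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{open}{Open problem}
\numberwithin{equation}{section}

\newcommand{\ca}{{\rm Cap}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\NN}{{\mathsf N}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\trap}{{\rm Trap}}

\title[Biased walk on three-dimensional interlacements]{The displacement of the biased random walk on three-dimensional random interlacements}
\author{Claude}
\date{Autonomous unpublished manuscript}

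\begin{document}

\begin{abstract}
Fribergh and Popov proved that the random walk with bias $\beta>1$ on the interlacement set of $\Z^3$ at level $u$ moves more slowly than any power of time. We determine how far it goes. For every direction of the bias, almost surely,
\[
\log\|X_n\|=\frac{\pi u}{3\log\beta}\,\frac{\log n}{\log\log n}\Big(1+\frac{2\log\log\log n+O(1)}{\log\log n}\Big).
\]
We also prove that the walk is transient in the direction of the bias, as they predicted. The walk is held up by dead ends made of stretched random walk paths, and the proof rests on a second order estimate for the capacity of such a path. The same estimate closes a gap in a theorem of Pr\'evost on the lower tail of the capacity of the random walk range.
\end{abstract}

\maketitle

\section{Introduction and Main results}

This paper is about the biased random walk on random interlacements in $\Z^3$. Let $S$ be the simple random walk, with law $P_x$ and Green's function $G$. The equilibrium measure and the capacity of a finite set $A$ are
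\[
e_A(x):=P_x(S_t\notin A\text{ for all }t\ge1)\one_A(x),\qquad \ca(A):=\sum_xe_A(x).
\]
The interlacement process at level $u>0$, introduced by Sznitman \cite{Sz10}, is a Poisson process $\omega$ of doubly infinite random walk trajectories. The set $\I$ of sites that they visit satisfies $\PP(\I\cap A=\emptyset)=e^{-u\ca(A)}$.

Fix $\beta>1$ and a unit vector $\ell\in\mathbb R^3$, and call $H(x):=x\cdot\ell$ the height of $x$. Give the conductance $\beta^{\max(H(x),H(y))}$ to each pair of neighbors $x,y\in\I$. The biased walk $(X_n)$ is the random walk on this network started at $0$. We write $\PP$ for the joint law of $\omega$ and $X$, and put $X_n\equiv0$ if $0\notin\I$. Almost sure statements about $X$ are made on the event $\{0\in\I\}$.

On a supercritical Bernoulli percolation cluster, the analogous walk has positive speed for a small bias and zero speed for a large one \cite{BGP,Sz03}. Fribergh and Hammond \cite{FH} showed that the transition is sharp, and that in the slow phase the displacement is $n^{\gamma+o(1)}$ for some $\gamma>0$. Fribergh and Popov \cite{FP} introduced the present model, with $\ell=e_1$, and found that it behaves differently. For all $u$ and $\beta$ they proved
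\[
\|X_n\|\to\infty\qquad\text{and}\qquad\frac{\log\|X_n\|}{\log n}\to0\qquad\text{a.s.},
\]
where $\|\cdot\|$ is the Euclidean norm. This leaves the order of the displacement open, and to our knowledge no quantitative lower bound has been published. In the remark after their Theorem 1.1 they also state their belief that $|X_n\cdot e_1|\to\infty$.

To state our results, write $\log^{(k)}$ for the $k$-fold iterated logarithm, and let
\[
\Psi(h):=\frac{\pi u}{3}\,\frac{h}{\log h-2\log^{(2)}h},\qquad h_n:=\frac{\log n}{\log\beta}.
\]
The constants $c,C$, and those in $O(\cdot)$ and $\asymp$, are deterministic and may depend on $u$, $\beta$ and $\ell$.

\begin{thm}\label{m1}
For all $u>0$, $\beta>1$ and $\ell$, almost surely $X_n\cdot\ell\to+\infty$, and for all large $n$,
\[
\log(X_n\cdot\ell)=\Psi(h_n)+O\Big(\frac{h_n}{(\log h_n)^2}\Big).
\]
The same expansion holds for $\log\|X_n\|$.
\end{thm}

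In terms of $n$ this reads as follows.

\begin{cor}
Almost surely,
\[
\log\|X_n\|=\frac{\pi u}{3\log\beta}\,\frac{\log n}{\log^{(2)}n}\Big(1+\frac{2\log^{(3)}n+O(1)}{\log^{(2)}n}\Big).
\]
\end{cor}

Next we describe where the time is lost. For $x\in\I$ and $t\le H(x)$, let $\CC_t(x)$ be the connected component of $x$ in $\I\cap\{H\ge t\}$. Set
\[
b(x):=\sup\{t\le H(x):\CC_t(x)\text{ is infinite}\},\qquad D(x):=H(x)-b(x),
\]
and $D(x):=0$ for $x\notin\I$. The depth $D(x)$ is the distance that one has to travel against the bias in order to escape from $x$. It is the analogue of the backtrack function of \cite{FH}.

\begin{thm}\label{m2}
(i) As $h\to\infty$,
\[
\log\PP(D(0)>h)=-\Psi(h)+O\big(h/(\log h)^2\big).
\]
(ii) Almost surely, all but $o(n)$ of the times $t\le n$ satisfy $|D(X_t)-h_n|\le Ch_n/\log h_n$.
\end{thm}

Our last result concerns the simple random walk alone. Let $S^{(r)}$ be the set of sites visited by $S$ before $\|S\|$ first exceeds $r$, and let $Q_{n,p}:=([0,n]\times[-p,p]^2)\cap\Z^3$.

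\begin{thm}\label{m3}
For all integers $1\le p\le n$,
\[
P_0\big(\ca(S^{(n)})\le\ca(Q_{n,p})\big)\le Ce^{-cn/p}.
\]
\end{thm}

Pr\'evost \cite[Theorem 1.2]{Pr} proved the lower bound $ce^{-Cn/p}$ and, for each $\eta\in(0,1)$, the upper bound $C\exp(-(cn/p)^{1-\eta})$. Theorem \ref{m3} shows that his lower bound has the right order.

The starting point of this work is an idea of Adhikari and Okada \cite{AO}, which builds on Dembo and Okada \cite{DO}. A three-dimensional walk that is stretched along a line has the capacity of a thin tube. Its Green's function sums are dominated by a logarithmic contribution from nearby parts of the path. As a result, the capacities of consecutive segments add up to leading order, and a constraint on an earlier segment hardly affects a later one. In \cite{AO} this gives a Strassen law for the capacity of the range.

A dead end of depth $h$ in $\I$ is a stretched path that the other trajectories avoid. If the path stays in a tube of width $a$, the confinement costs about $h/a$ and the avoidance costs $\frac{\pi u}{3}h/\log(h/a)$. The best width is $a\asymp(\log h)^2$, which explains both terms in the denominator of $\Psi$. Since the Green's function sums are local, the cost stays the same when we condition on the past of the walk. The walk should therefore meet such a dead end after a distance $e^{\Psi(h)}$, and stay there for a time $\beta^h$.

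Our results leave two natural questions unanswered.

\begin{open}
Does $(\log\|X_n\|-\Psi(h_n))(\log h_n)^2/h_n$ converge?
\end{open}

\begin{open}
Does the walk spend $n-o(n)$ of its first $n$ steps in a single dead end, with probability tending to one? Does $X_n\cdot\ell$, suitably normalized, converge to an exponential law?
\end{open}

We now indicate the difficulties in making the above picture rigorous. The first is to show that no cheaper dead end exists. One would usually set aside a fraction of the trajectories to create connections, but a fixed fraction is too expensive at our precision. We look instead at the largest scale on which the dead end is fat. The second is that the walk chooses which sites to visit, in an environment whose correlations decay only like $1/\|x\|$. It could conceivably be attracted to dead ends. Proposition \ref{prop:explore} shows that it cannot increase the frequency of any local event by more than a power of the range of that event. The third is to show that the walk visits only $O(L)$ sites before it reaches height $L$, without the help of regeneration times. This requires a connectivity estimate in a half-space.

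Several ingredients come from earlier work. Tube-shaped traps, and their creation by inserting a loop into a trajectory, are from \cite{FP}, where the tube has width of order $h^{3/4}$. The leading cost $\frac{\pi u}{3}h/\log h$ was found by Pr\'evost \cite{Pr} for the failure of local uniqueness, following work of Goswami, Rodriguez and Severo \cite{GRS} on the free field. Lemma \ref{lem:dec} is a multiplicative relative of the conditional decoupling of Alves and Popov \cite{AP}. Growing a cluster through sets of increasing capacity goes back to R\'ath and Sapozhnikov \cite{RS}, and spectral estimates for biased walks are used in \cite{Sz03,FH}. The standard facts that we need are stated as (A1)--(A6) in the appendix.

\section{The cost of a dead end: Notation and Estimates}\label{sec:trap}

\subsection{Key propositions}

By symmetry we assume $\ell_1\ge\ell_2\ge\ell_3\ge0$. Then $\ell_1>1/2$, and a step changes the height by at most $\ell_1\le1$. We write $|x|$ for the sup norm, $B(x,r)$ for the corresponding ball, and $\partial U$ for the outer boundary of $U$. The intensity of $\omega$ is $u\nu$, and $\LL_x$ is the total number of visits of its trajectories to $x$. For $V\ge0$ we put $|V|:=\sum_xV(x)$ and $GV(x):=\sum_yG(x-y)V(y)$.

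Except in Lemmas \ref{lem:tube} and \ref{lem:block} and in Section \ref{sec:last}, where $a$ is a free parameter, we use the notation
\begin{equation}\label{eq:par}
a:=(\log h)^2,\qquad\lambda:=\log(h/a),\qquad m:=h/\lambda^2,
\end{equation}
for $h$ large. Thus $\Psi(h)=\pi uh/(3\lambda)$, and $m$ is the size of the errors that we allow.

\begin{prop}\label{prop:upper}
$\PP(0\in\I,\ \CC_{-h}(0)\text{ is finite})\le\exp(-\Psi(h)+Cm)$.
\end{prop}

For the lower bound, let $U$ be the set of sites within Euclidean distance $a$ of the segment $[m\ell,(h-m)\ell]$. Let $o$ be a lattice point nearest to $2m\ell$. Fix a path from $0$ to $o$ with steps in $\{e_1,e_2,e_3\}$, whose first step is $e_1$, and which stays within bounded distance of $[0,2m\ell]$. We call it the corridor. Let $\trap$ be the event that
\begin{itemize}
\item the corridor is contained in $\I$;
\item $o$ is connected in $\I\cap U\cap\{H\ge2m-a\}$ to a site $x^*$ with $H(x^*)\ge h-m$;
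\item every site of $\I\cap\partial U$ has height less than $m$.
\end{itemize}
Let $K:=\{x:H(x)<\ell_1\}$.

\begin{prop}\label{prop:lower}
There is a function $V\ge0$ supported in $B(0,h)$, with $GV\le C$ and $u|V|\le\Psi(h)+Cm$, for which the following holds. If $\Gamma\subset\{0\in\I\}$ has positive probability and is determined by $\I\cap K$ and by variables independent of $\omega$, then
\[
\PP(\trap\mid\Gamma)\ge\exp\big(-\EE[\langle V,\LL\rangle\mid\Gamma]-Cm\big).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{m2}(i) given Propositions \ref{prop:upper} and \ref{prop:lower}]
The upper bound follows from Proposition \ref{prop:upper}. For the lower bound take $\Gamma=\{0\in\I\}$. By (A4), $\langle V,\LL\rangle$ has mean $u|V|$ and variance $O(h)$, so $\PP(\trap)\ge e^{-\Psi(h)-Cm}$. On $\trap$ we have $\CC_m(x^*)\subset U$, and hence $D(x^*)\ge h-2m$. By translation invariance, $\PP(D(0)\ge h-2m)\ge\PP(\trap)/|U|$. Now replace $h$ by $h+3m$.
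\end{proof}

\subsection{The capacity of a stretched path}

The next two lemmas refine the Green's function computations of \cite{AO,DO} to second order. The first uses only the nearby part of each sum.

\begin{lem}\label{lem:tube}
Fix $M\ge0$. Let $a\ge1$, let $h/a$ be large, and put $\lambda=\log(h/a)$ and $m=h/\lambda^2$. For integers $j\in[m/2,h-m/2]$ let $y_j$ be a lattice point nearest to $j\ell$. There are weights $\mu_j\in[0,2/\lambda]$ with
\[
\sum_j\mu_j\le\frac{\pi h}{3\lambda}+C_Mm
\]
and the following property. If $z$ is within distance $2a$ of $[m\ell,(h-m)\ell]$ and $\delta:=\min(H(z),h-H(z))$, then
\begin{equation}\label{eq:tube}
\sum_{j:\,|j-H(z)|\le\delta/4}\mu_j\Big(G(y_j-z)-\frac M\delta\Big)\ge1 .
\end{equation}
\end{lem}

\begin{proof}
Let $\delta_j=\min(j,h-j)$ and
\[
\mu_j=\frac{\pi}{3\lambda}\Big(1+\frac{C_1\log(h/\delta_j)}{\lambda}\Big).
\]
Since $\log(h/\delta_j)\le\log(2\lambda^2)$ and $\sum_j\log(h/\delta_j)\le Ch$, the first two claims hold.

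Put $\zeta=\log(h/\delta)\ge\log2$, and note that $\delta\ge2m/3$. All integers $j$ with $|j-H(z)|\le\delta/4$ lie in $[m/2,h-m/2]$. They satisfy $\log(h/\delta_j)\ge\zeta/2$ and $\|y_j-z\|\le|j-H(z)|+3a$. By (A1), the sum of $G(y_j-z)$ over these $j$ is at least $\frac3\pi(\log(\delta/a)-C)\ge\frac3\pi(\lambda-C\zeta)$. So the left side of \eqref{eq:tube} is at least
\[
\Big(1+\frac{C_1\zeta}{2\lambda}\Big)\Big(1-\frac{C\zeta}{\lambda}\Big)-\frac{2M}{\lambda}.
\]
As $\zeta=O(\log\lambda)$, this is at least $1$ if $C_1$ and then $h/a$ are large enough.
\end{proof}

Let $F$ be either $\|\cdot\|$ or $-H$, let $a\ge8$, and start $S$ at $0$. Put $t_i=\min\{t:F(S_t)\ge ia\}$. The $i$-th \emph{block} $A_i$ is the set of sites visited from time $t_i$ until just before the distance from $S_{t_i}$ exceeds $a/4$. It is completed before $t_{i+1}$. Hence the variables $\xi_i:=a/\ca(A_i)$ are independent copies of $a/\ca(S^{(a/4)})$.

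\begin{lem}\label{lem:block}
(i) For $N\ge1$ and $\lambda\ge\max(1,\log N)$,
\[
\ca\Big(\bigcup_{i<N}A_i\Big)\ge\frac{\pi Na}{3\lambda}-\frac{Ca}{\lambda^2}\sum_{i<N}(1+\xi_i).
\]
(ii) For $r\ge1$ and integers $n\ge2$, we have $P_0(\ca(S^{(r)})<cr/\log n)\le e^{-cn}$. In particular $\sup_{a\ge8}E_0e^{M\xi_0}<\infty$ for every $M$.
\end{lem}

\begin{proof}
The blocks $A_i$ and $A_j$ are at distance at least $(|i-j|-\frac34)a$. For $J\subset\{0,\dots,N-1\}$, use the measure $\sum_{i\in J}e_{A_i}/\ca(A_i)$ in (A1). This gives
\begin{equation}\label{eq:energy}
\ca\Big(\bigcup_{i\in J}A_i\Big)\ge\frac{a|J|^2}{\sum_{i\in J}(\xi_i+\frac3\pi\log N+C)} .
\end{equation}
Part (i) follows by taking all the blocks and using $1/(\lambda+x)\ge1/\lambda-x/\lambda^2$.

For (ii), recall that $E_0\sum_{s,t\le T}G(S_s-S_t)\le C(T+1)^{3/2}$. Take $T=\lfloor ca^2\rfloor$ with $c$ so small that $S$ stays within distance $a/4$ of $0$ up to time $T$ with probability at least $3/4$. By Markov's inequality and (A1), $P_0(\xi_0\le C)\ge1/2$. If $n\le r/8$, take $F=\|\cdot\|$, $a=r/n$ and $N=n$. With probability at least $1-e^{-cn}$, at least $n/4$ blocks have $\xi_i\le C$, and we apply \eqref{eq:energy} to them. If $n>r/8$, we use the deterministic bound for connected sets in (A1).
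\end{proof}

\subsection{Deriving the upper bound}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Put $\hat H=H+h$ and $\rho_0=h/\lambda$. A \emph{scale} is a number $2^k\rho_0$ with $k\ge0$. For a scale $\rho$ let $\Sigma_\rho=\{\rho\le\hat H<4\rho\}$. A finite set is \emph{$\rho$-rich} if its intersection with $\Sigma_\rho$ has capacity at least $\rho/\sqrt\lambda$. In that case we choose, by a fixed rule, a subset $B$ of this intersection with $\rho/\sqrt\lambda\le\ca(B)\le\rho$, and call it the \emph{$\rho$-seed} of the set.

If a trajectory $w$ hits a finite set $B\subset\{\hat H\ge0\}$, let $w_B$ be the set of sites that it visits from its first entrance in $B$ until just before it next enters $\{\hat H<0\}$. We use two estimates for a walk stopped before entering $\{\hat H<0\}$.
\begin{itemize}
\item[(R1)] If it starts with $\hat H\in[3\sigma/2,3\sigma)$ for a scale $\sigma$, its range is $\sigma$-rich with probability at least $1-\lambda^{-2}$.
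\item[(R2)] If it starts in $\Sigma_\rho$, its range is $2\rho$-rich with probability at least $1/6$.
\end{itemize}
The first is Lemma \ref{lem:block}(ii) with $r=\sigma/4$ and $\log n$ a small multiple of $\sqrt\lambda$. For the second, the walk reaches $\{\hat H\ge4\rho\}$ with probability at least $1/5$ by optional stopping, and then (R1) applies with $\sigma=2\rho$.

Let $w_0$ be a trajectory through $0$. Form the blocks of its path after its first visit to $0$, with $F=-H$. Let $A^\rho$ be the union of the first $\lfloor(h-16\rho)^+/a\rfloor$ blocks, and let $A=A^{\rho_0}$. Then $A^\rho\subset\{16\rho\le\hat H\le2h\}$ and $\ca(A)\le Ch$. There are at most $h/a\le m$ blocks, and $a/\lambda^2\le4$. Lemma \ref{lem:block} therefore gives, for every scale $\rho$,
\begin{equation}\label{eq:laplace}
E_0\,e^{-u\ca(A^\rho)}\le\exp\big(-\Psi(h)+C\rho/\lambda+Cm\big).
\end{equation}

A \emph{chain} rooted at $w_0$ is a finite sequence of seeds obtained as follows. The first is a seed, of any scale, of either $A$ or a set $w_{A^\sigma}$, where $\sigma$ is a scale and $w$ is a trajectory of $\omega$. A $\rho$-seed $B$ in the chain may be followed by the $2\rho$-seed of $w_B$, where $w$ is a trajectory of $\omega$. The trajectories used must be distinct and different from $w_0$.

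Suppose that $0\in\I$ and that $\CC_{-h}(0)$ is finite, and choose $w_0$ in $\omega$. All seeds of all chains lie in $\CC_{-h}(0)$. So either there is no chain, or there is a chain whose last seed $B$ has the largest possible scale $\rho$. In the second case $A$ is not $\sigma$-rich for any $\sigma>\rho$. Moreover, no trajectory other than $w_0$ and those of the chain belongs to either of the sets
\begin{align*}
\Phi_1&=\{w:w\text{ hits }A^\rho\text{ and }w_{A^\rho}\text{ is $\sigma$-rich for some }\sigma>\rho\},\\
\Phi_2&=\{w:w\text{ hits }B\text{ and }w_B\text{ is $2\rho$-rich}\}.
\end{align*}
By (A3), (R1) and (R2), we have $\nu(\Phi_1)\ge\ca(A^\rho)-Cm$ and $\nu(\Phi_2)\ge\ca(B)/6$. A trajectory in both sets hits $A^\rho$ after entering $B$, or $B$ after entering $A^\rho$. Since $e_{A^\rho}(\Sigma_\sigma)\le\ca(A\cap\Sigma_\sigma)$, we get
\[
\nu(\Phi_1\cap\Phi_2)\le2\langle e_B,Ge_{A^\rho}\rangle
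\le C\,\ca(B)\sum_{16\rho\le\sigma\le2h}\frac{\ca(A\cap\Sigma_\sigma)}{\sigma}
\le\frac{C\log\lambda}{\sqrt\lambda}\,\ca(B),
\]
where the sum is over scales. Hence
\begin{equation}\label{eq:forb}
\nu(\Phi_1\cup\Phi_2)\ge\ca(A^\rho)+c\rho/\sqrt\lambda-Cm .
\end{equation}

We now sum over $w_0$ and over chains by the multivariate Mecke formula. Given $w_0$, the total intensity of the chains that end at scale $\rho$ is at most $\exp(C(\log\rho)^2)$. Indeed, there are $O((\log\rho)^2)$ choices of scales for the first seed, its trajectory contributes at most $Ch$, and each of the $O(\log\rho)$ later ones contributes at most $u\rho$. By \eqref{eq:laplace} and \eqref{eq:forb}, the second case has probability at most
\[
e^{-\Psi(h)+Cm}\sum_\rho\exp\big(C(\log\rho)^2+C\rho/\lambda-c\rho/\sqrt\lambda\big).
\]
The sum is bounded because $\rho\ge h/\lambda$.

If there is no chain, then no trajectory other than $w_0$ lies in the set $\Phi_1$ defined with $\rho=\rho_0$. By \eqref{eq:laplace} and $\rho_0/\lambda=m$, this also has probability at most $e^{-\Psi(h)+Cm}$.
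\end{proof}

\subsection{Deriving the lower bound}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
We first empty the tube. Let $A=U\cup\partial U$ and $W=B(0,3h)\setminus K$. We condition on $\F_W$ and use the notation of (A5). Let $p_i$ be the conditional probability that the $i$-th bridge hits $A$.

Let $z\in A$, and let $\delta$ and $j$ be as in \eqref{eq:tube}. The Euclidean ball of radius $\delta-1$ around $z$ lies in $W$. By (A1) and (A2), there is a constant $M$ such that
\[
G_W(z,y_j)\frac{\chi(y_j)}{\chi(z)}\ge G(y_j-z)-\frac M\delta
\]
for every function $\chi$ that is positive and harmonic in $W$. Take the weights of Lemma \ref{lem:tube} for this $M$. Once a bridge has hit $A$, its expected number of visits to the points $y_j$, weighted by $\mu_j$, is at least $1$. Therefore
\[
p_i\le\bar p_i:=\sum_j\mu_j\varphi_i(y_j).
\]
By (A5), $\varphi_i(y_j)\le C/j$. Thus $\bar p_i\le C(\log\lambda)/\lambda\le1/2$, and
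\[
\bar p_i^{\,2}\le2\sum_j\mu_j\varphi_i(y_j)\sum_{j'\ge j}\frac{C}{\lambda j'}\le\sum_j\mu_j\varphi_i(y_j)\frac{C_2\log(2h/j)}{\lambda}.
\]
Define
\[
V=\sum_j\mu_j\Big(1+\frac{C_2\log(2h/j)}{\lambda}\Big)\one_{\{y_j\}}.
\]
Its weights are at most $4/\lambda$, so $GV\le C$. Also $u|V|\le\Psi(h)+Cm$. Since $-\log(1-p)\le p+p^2$ for $p\le1/2$,
\[
\PP(\I\cap A=\emptyset\mid\F_W)=\prod_i(1-p_i)\ge\exp\big(-\EE[\langle V,\LL\rangle\mid\F_W]\big).
\]
The event $\Gamma$ is determined by $\F_W$ and independent variables, so Jensen's inequality gives
\begin{equation}\label{eq:vacant}
\PP(\I\cap A=\emptyset\mid\Gamma)\ge\exp\big(-\EE[\langle V,\LL\rangle\mid\Gamma]\big).
\end{equation}

Next we insert a loop, as in \cite{FP}. Consider the paths $\gamma$ that follow the corridor to $o$, then stay in $U\cap\{H\ge2m-a\}$ until their first return to $o$ after reaching height $h-m$, and then follow the corridor back to $0$. None of them is an initial segment of another. The walk can follow a sequence of $O(h/a)$ overlapping balls of radius $a/2$ along the axis, at a constant cost per ball. Hence
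\[
\sum_\gamma6^{-|\gamma|}\ge e^{-C(m+h/a+a)}\ge e^{-Cm},
\]
where $|\gamma|$ is the number of steps.

On $\{0\in\I\}$, choose uniformly one of the trajectories through $0$. After its first visit to $0$ it is a simple random walk independent of everything else. It starts with $\gamma$ with probability $6^{-|\gamma|}$. Given this, deleting these steps yields a configuration with the original law. So for every measurable $f\ge0$,
\[
\EE[f(\I);0\in\I]\ge\sum_\gamma6^{-|\gamma|}\,\EE[f(\I\cup\gamma);0\in\I].
\]
Each $\gamma$ meets $K$ only at $0$, so adding it does not affect $\Gamma$. If $\I\cap A=\emptyset$, then $\trap$ holds for $\I\cup\gamma$, because the sites of the corridor of height at least $m$ lie in $U$. Together with \eqref{eq:vacant}, this proves the proposition.
\end{proof}

\section{The sites visited by the walk: Notation and Estimates}

\subsection{Key propositions}

Let $\theta_x\omega$ be the configuration translated by $-x$, and let $\R_t=\{X_0,\dots,X_t\}$. For a measurable $f\ge0$, let $\NN(f)$ be the smallest constant such that
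\[
\EE\sum_{x\in\R_\tau}f(\theta_x\omega)\le\NN(f)\,\EE|\R_\tau|
\]
for all bounded stopping times $\tau$ of the natural filtration of $X$. Clearly $\NN$ is monotone, homogeneous and countably subadditive. For an event $E$ we write $\NN(E)=\NN(\one_E)$.

A \emph{piece} in $B(0,r)$ is a maximal subpath of a trajectory that stays in $B(0,r)$. Let $\GG_r$ be the $\sigma$-field generated by the multiset of these pieces. It determines $\I$ and $\LL$ on $B(0,r)$.

\begin{prop}\label{prop:explore}
For all integers $r\ge1$ and all $E\in\GG_r$, we have $\NN(E)\le Cr^{72}\big(\PP(E)+e^{-r^2}\big)$.
\end{prop}

Let $P^\omega$ be the law of $X$ given $\omega$, and let $g^\omega(x)$ be the expected number of visits to $x$ of the biased walk started at $x$. Define
\[
J:=\sup\{|X_t|:H(X_{t'})\le1\text{ for some }t'\ge t\}.
\]

\begin{prop}\label{prop:geom}
There are an integer $\kappa\ge2$ and a random integer $\varrho=\varrho(\omega)\ge2$, almost surely finite, with $\NN(\varrho>s)\le Ce^{-cs^{1/6}}$, such that on $\{0\in\I\}$:
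\begin{itemize}
\item[(i)] every finite cluster $\CC_t(0)$ is contained in $B(0,2\varrho^\kappa)$;
\item[(ii)] $g^\omega(0)\le C\varrho^{3\kappa}\beta^{D(0)}$;
\item[(iii)] $P^\omega(J>n^2)\le Ce^{-c\sqrt n}$ for all integers $n\ge\varrho^{12\kappa}$.
\end{itemize}
\end{prop}

For integers $k\ge0$, let $T_k:=\min\{t:H(X_t)\ge k\}$. Let $J_k$ be the variable $J$ for the path $X_{T_k+\cdot}-X_{T_k}$. On $\{0\in\I\}$ the walk leaves every finite set, so (iii) shows that all $T_k$ are finite. The sites $X_{T_k}$ are distinct, and the walk stays in $B(X_{T_k},J_k)$ during $[T_k,T_{k+1})$.

\begin{cor}\label{cor:linear}
For $f\ge0$ and $L\ge1$, we have $\EE\sum_{x\in\R_{T_L}}f(\theta_x\omega)\le CL\,\NN(f)$.
\end{cor}

\begin{proof}[Proof of Corollary \ref{cor:linear} given Proposition \ref{prop:geom}]
Let $\tau=T_L\wedge n$. By (iii), $E^\omega(2J+1)^3\le\varrho^{q}$ for some constant $q$. Also $M:=2\NN(\varrho^{2q})$ is finite, and $\varrho^q\le M+\varrho^{2q}/M$. By the strong Markov property under $P^\omega$,
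\[
\EE|\R_\tau|\le\EE\sum_{k\le L:\,T_k\le\tau}\varrho(\theta_{X_{T_k}}\omega)^q\le M(L+1)+\tfrac12\EE|\R_\tau| .
\]
Thus $\EE|\R_\tau|\le CL$. Apply the definition of $\NN(f)$ and let $n\to\infty$.
\end{proof}

\subsection{Deriving the bound on local events}

For an integer $r$, let $R=r^{24}$ and $W=B(0,R)$. With the notation of (A5), put
\[
\varphi(y):=\sum_i\varphi_i(y)=\EE[\LL_y\mid\F_W],\qquad\Omega_r:=\{|\varphi(0)-u|\le r^{-3}\}.
\]
The event $\Omega_r$ depends only on the pairs of endpoints of the bridges, so it belongs to both $\F_W$ and $\GG_{R+1}$.

\begin{lem}\label{lem:dec}
For $r$ large, $\PP(\Omega_r^c)\le2e^{-cr^6}$. Moreover, for every $E\in\GG_r$,
\[
\PP(E\mid\F_W)\le C\big(\PP(E)+e^{-r^2}\big)\qquad\text{on }\Omega_r .
\]
\end{lem}

\begin{proof}
By (A2), $\varphi(y)=\varphi(0)(1+O(r^{-12}))$ on $B(0,r^{12})$. The uniform probability $V$ on this box has $GV\le Cr^{-12}$. The first claim follows from (A4), the conditional Jensen inequality and Chernoff's bound.

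Let $\Delta=B(0,r+1)$. The \emph{trace} of a path is the sequence $\sigma=(z_1,\dots,z_n)$ of its successive visits to $\Delta$. The pieces in $B(0,r)$ can be read off from the multiset of nonempty traces, and the rule is the same whether we use the traces of the trajectories or those of the bridges. We compare the laws of these two multisets.

Let $q_\Delta(z,z')$ be the probability that $S$, started at $z$, first returns to $\Delta$ at $z'$. The traces of the trajectories form a Poisson process of total intensity $u\ca(\Delta)$, in which $\sigma$ has intensity
\[
u\nu(\sigma)=u\,e_\Delta(z_1)e_\Delta(z_n)\prod_{j<n}q_\Delta(z_j,z_{j+1}).
\]
For $z\in\Delta$, let $\tilde\chi_v(z)$ be the probability that $S$, started at $z$, leaves $W$ at $v$ before returning to $\Delta$. Decompose $\chi_v(z)$ at the first return to $\Delta$. Since $\chi_v=\chi_v(0)(1+O(r/R))$ on $\Delta$, and a walk outside $W$ hits $\Delta$ with probability $O(r/R)$, we obtain $\tilde\chi_v(z)=\chi_v(0)(e_\Delta(z)+O(r/R))$. On the inner boundary of $\Delta$ we have $e_\Delta\ge c/r$, and elsewhere in $\Delta$ both $e_\Delta$ and $\tilde\chi_v$ vanish. Thus
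\[
\tilde\chi_v(z)=\chi_v(0)e_\Delta(z)(1+O(r^2/R)).
\]
Let $p_i(\sigma)$ be the probability that the $i$-th bridge has trace $\sigma$, and $p_i$ the probability that it hits $\Delta$. It follows that
\[
p_i(\sigma)\le(1+Cr^2/R)\,\varphi_i(0)\nu(\sigma),\qquad p_i=(1+O(r^2/R))\,\varphi_i(0)\ca(\Delta)\le Cr/R .
\]
On $\Omega_r$ we therefore have $\sum_ip_i(\sigma)\le(1+Cr^{-3})u\nu(\sigma)$ and $\sum_ip_i\ge u\ca(\Delta)-C$.

Consider a multiset of $k$ traces, with multiplicities $n_\sigma$. The bridges produce it with probability at most
\[
\exp\Big(-\sum_ip_i+k\max_ip_i\Big)\prod_\sigma\frac{(\sum_ip_i(\sigma))^{n_\sigma}}{n_\sigma!}.
\]
This is at most $Ce^{Ck/r^3}$ times its probability under the Poisson law. The multisets with $k\le r^3$ thus contribute at most $C\PP(E)$. Under the Poisson law $k$ has mean $O(r)$, so the others contribute at most $Ce^{-r^3}\EE e^{2k}\le Ce^{-r^2}$.
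\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:explore}]
We may assume that $r$ is large. Construct $X$ from $\I$ and an independent sequence of uniform variables. The path up to its entrance in $B(x,R+1)$ is determined by these variables and by $\I\setminus B(x,R)$. Since $\tau$ is a stopping time, so is the event $\{\R_\tau\cap B(x,R+1)\neq\emptyset\}$, which contains $\{x\in\R_\tau\}$. By Lemma \ref{lem:dec},
\[
\PP(x\in\R_\tau,\ \theta_x\omega\in E\cap\Omega_r)\le C\big(\PP(E)+e^{-r^2}\big)\,\PP(\R_\tau\cap B(x,R+1)\ne\emptyset).
\]
Summing over $x$ gives
\begin{equation}\label{eq:onescale}
\NN(E\cap\Omega_r)\le Cr^{72}\big(\PP(E)+e^{-r^2}\big).
\end{equation}

The exceptional event is itself local, so we can iterate. Let $r_0=r$ and $r_{k+1}=r_k^{24}+1$. Almost surely $\Omega_{r_k}$ holds for all large $k$. Hence, up to a null set,
\[
E\subset(E\cap\Omega_{r_0})\cup\bigcup_{k\ge0}(\Omega_{r_k}^c\cap\Omega_{r_{k+1}}).
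\]
As $\Omega_{r_k}^c\in\GG_{r_{k+1}}$, the bound \eqref{eq:onescale} applies to each term. The terms indexed by $k$ contribute at most $C\sum_kr_{k+1}^{72}e^{-cr_k^6}\le Ce^{-r^2}$.
\end{proof}

\subsection{Deriving the bounds on backtracking}

For an integer $s$ put $r=s^\kappa$, where $\kappa$ is chosen in the next lemma. A site $y$ is \emph{$s$-good} if both of the following hold.
\begin{itemize}
\item[(G1)] $\I\cap B(y,s)\ne\emptyset$, and any two sites of $\I\cap B(y,2s)$ are connected in $\I\cap B(y,4s)$.
\item[(G2)] The component of $y$ in $\I\cap\{H\ge H(y)\}\cap B(y,2r)$ is contained in $B(y,r)$, or it reaches height $H(y)+10s$. (It is empty if $y\notin\I$.)
\end{itemize}

\begin{lem}\label{lem:good}
If $\kappa$ is large enough, then $\PP(0\text{ is not $s$-good})\le Ce^{-cs^{1/6}}$.
\end{lem}

\begin{proof}
Condition (G1) is covered by (A6). For (G2), take $s$ large and partition the plane of the last two coordinates into squares of side $s$. Over each square choose a box $Q$, of length at most $Cs$ in the first coordinate, that contains all the sites over the square with $0\le H\le20s$. These boxes are disjoint.

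Let $v\in Q$ and $x\in Q\cap\{H\ge0\}$. A \emph{tour} is a path in $Q$ that goes from $v$ to $x$, then reaches height $10s$ while staying in $\{H\ge0\}$, and then returns to $v$. The walk $S$ started at $v$ begins with a tour with probability at least $s^{-C}$. Indeed, each of the three legs can be done with a bounded number of prescribed steps and a sequence of $O(\log s)$ overlapping balls, whose radii vary geometrically and each of which costs a constant factor.

We reveal the trajectories that hit the boxes, one box at a time, starting with the box of $0$. Let $A_t$ be the union of the first $t$ boxes, and let $\mathcal K_t$ be the component of $0$ in $\I\cap\{H\ge0\}\cap A_t$. We stop if $\mathcal K_t$ reaches height $10s$, or leaves $B(0,r)$, or has no neighbor in $\{H\ge0\}\setminus A_t$. Otherwise we pick such a neighbor $x$ and add its box $Q$. All the boxes used lie in $B(0,2r)$.

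Given the past, the trajectories that hit $Q$ but not $A_t$ form a Poisson process of total intensity
\[
u\sum_{v\in Q}e_{A_{t+1}}(v)P_v(S\text{ avoids }A_t)=u\big(\ca(A_{t+1})-\ca(A_t)\big).
\]
Call the step a success if one of them makes a tour when it first enters $Q$. A tour ends at its starting point, so by the strong Markov property such trajectories carry at least a fraction $s^{-C}$ of this intensity. Therefore
\[
\one\{\text{no success up to step }t\}\exp\big(us^{-C}(\ca(A_t)-\ca(A_1))\big)
\]
is a supermartingale.

A success implies (G2). If (G2) fails, the procedure thus stops without a success and with $\mathcal K_t\not\subset B(0,r)$. Then $\ca(A_t)\ge cr/\log r$ by (A1), while $\ca(A_1)\le Cs$. For $\kappa$ large this has probability at most $e^{-s}$.
\end{proof}

Fix such a $\kappa$ and a large constant $s_0$. Let $\varrho$ be the smallest integer at least $s_0$ such that, for every $s\ge\varrho$, all the sites of $B(0,s^{15\kappa})$ are $s$-good.

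\begin{lem}\label{lem:cone}
Let $s\ge\varrho$, $r=s^\kappa$ and $x\in\I\cap B(0,s^{15\kappa}/2)$. Then $b(x)$ is finite, and $\CC_t(x)\subset B(x,2r)$ whenever $b(x)<t\le H(x)$. Moreover, there is an infinite self-avoiding path $\gamma_x$ in $\I$, starting at $x$, whose sites $z$ satisfy
\[
H(z)\ge b(x),\qquad|z-x|\le5r+12(H(z)-b(x)).
\]
\end{lem}

\begin{proof}
Let $y\in\I\cap B(x,3r)$ and suppose that $\CC_{H(y)}(y)\not\subset B(y,r)$. By (G2), $y$ is connected in $\I\cap\{H\ge H(y)\}\cap B(y,2r)$ to a site $y'$ of height at least $H(y)+10s$. Put $z_j=y'+20je_1$. The site $z_j$ is $(s+j)$-good, and $B(z_{j+1},s+j+1)\subset B(z_j,2(s+j))$. By (G1), $y'$ is connected to infinity through the boxes $B(z_j,4(s+j))$. On the $j$-th box $H\ge H(y)+2s+2j$. We obtain an infinite path from $y$ on which
\begin{equation}\label{eq:cone}
H(z)\ge H(y),\qquad|z-y|\le2r+12(H(z)-H(y)).
\end{equation}

Now start from $x_0=x$. If the cluster $\CC_{H(x_i)}(x)=\CC_{H(x_i)}(x_i)$ is finite, then by the above it lies in $B(x_i,r)$, and hence in $B(x,2r)$. In that case let $x_{i+1}$ be a highest site of $\I$ on its outer boundary. Such a site exists because trajectories are unbounded. We have $H(x_{i+1})<H(x_i)$, and $\CC_t(x)$ is constant for $t\in(H(x_{i+1}),H(x_i)]$.

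The $x_i$ are distinct sites of $B(x,2r+1)$, so the procedure ends at a site $y$ with $\CC_{H(y)}(y)$ infinite. Then $H(y)=b(x)$. Join $x$ to $y$ through the last finite cluster, continue as in \eqref{eq:cone}, and erase loops.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:geom}]
The event that some site of $B(0,s^{15\kappa})$ is not $s$-good belongs to $\GG_{2s^{15\kappa}}$. Lemma \ref{lem:good} and Proposition \ref{prop:explore} show that $\varrho$ is finite and give the bound on $\NN(\varrho>s)$. Part (i) is contained in Lemma \ref{lem:cone}.

Let $\varpi(x)\asymp\beta^{H(x)}$ be the total conductance at $x\in\I$. For an edge $e$, let $H(e)$ be the larger height of its ends. The path $\gamma_x$ has at most $C(r+j)^3$ edges with $H(e)-b(x)\in[j,j+1)$, so its resistance is at most $Cr^3\beta^{-b(x)}$. Since $g^\omega(x)$ is $\varpi(x)$ times the effective resistance from $x$ to infinity, (ii) follows.

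For (iii), we watch the walk only on $Y=\{y\in\I:D(y)\le1\}$. Let $n\ge\varrho^{12\kappa}$ and $s=\lceil n^{1/(12\kappa)}\rceil$, so that $r\asymp n^{1/12}$. Put $\Lambda=B(0,s^{15\kappa}/4)$, which contains $B(0,3r(n+1))$.

If $D(x)>1$ and $x'\in\I$ is a neighbor of $x$, then $H(x')>b(x)$, and so $b(x')=b(x)$. Thus $b$ is constant on a component of $\I\setminus Y$ together with its neighbors in $\I$, and all these sites have height greater than that constant. This has two consequences. First, if the component contains a site $x$ within distance $1$ of $\Lambda$, then it and its neighbors in $\I$ lie in $B(x,2r)$, by Lemma \ref{lem:cone}. Second, every site of the component is higher than each of its neighbors in $Y$.

Let $Z_0,Z_1,\dots$ be the successive positions of $X$ in $Y$. This chain is reversible with respect to $\varpi$. Up to the time of $Z_n$, the walk $X$ stays in $B(0,3r(n+1))$.

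Let $f$ be finitely supported on $\I$, and let $\mathcal E(f)=\sum_e\beta^{H(e)}df(e)^2$ be its Dirichlet energy. For $y\in Y\cap\Lambda$ we have $|f(y)|\le\sum_{e\in\gamma_y}|df(e)|$. The Cauchy--Schwarz inequality gives
\[
\varpi(y)f(y)^2\le Cr^3\sum_{e\in\gamma_y}\beta^{-(H(e)-H(y))/2}\,\beta^{H(e)}df(e)^2 .
\]
For a fixed edge $e$ and $j\ge0$, at most $C(r+j)^3$ such sites $y$ have $e\in\gamma_y$ and $H(e)-H(y)\in[j-1,j)$. Summing over $y$, we get
\begin{equation}\label{eq:hardy}
\sum_{y\in Y\cap\Lambda}\varpi(y)f(y)^2\le Cr^6\,\mathcal E(f).
\end{equation}

Take a function on $Y$ supported in $\Lambda$ and extend it harmonically to $\I\setminus Y$. The extension is finitely supported, and its energy equals the Dirichlet form of $Z$ at the original function. By \eqref{eq:hardy}, the top eigenvalue of $Z$ killed outside $\Lambda$ is at most $1-cr^{-6}$. By the Perron--Frobenius theorem this eigenvalue is also the norm. Hence
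\[
P^\omega(Z_n=z\mid Z_0=y)\le(\varpi(z)/\varpi(y))^{1/2}e^{-c\sqrt n}.
\]
Since $|Z_0|\le2r$, it follows that
\[
P^\omega(H(Z_n)\le1)\le C(rn)^3\beta^{2r}e^{-c\sqrt n}\le Ce^{-c\sqrt n}.
\]
This holds for every $n\ge\varrho^{12\kappa}$. So, outside an event of probability at most $Ce^{-c\sqrt n}$, we have $H(Z_k)>1$ for all $k\ge n$. In that case $X$ stays above height $1$ from the time of $Z_n$ on, and $J\le3r(n+1)\le n^2$.
\end{proof}

\section{Proof of Theorems \ref{m1} and \ref{m2}}

In this section $L$ runs over the large powers of $2$, and $C_*$ is a large constant. Write $m(h)$ for the quantity in \eqref{eq:par}. Define $h^+=h^+(L)$ by
\[
\Psi(h^+)-C_*m(h^+)=\log L,
\]
and let $h^-=h^-(L)$ be the largest integer with $\Psi(h^-)+C_*m(h^-)\le\log L$. We have
\begin{equation}\label{eq:orders}
\Psi'(h)\asymp\frac1{\log h},\qquad h^\pm\asymp\log L\,\log^{(2)}L,\qquad m(h^\pm)\asymp\frac{\log L}{\log^{(2)}L}.
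\end{equation}

\subsection{Upper bound estimates on $T_L$}

\begin{lem}\label{lem:fast}
Almost surely, for all large $L$:
\begin{itemize}
\item[(i)] $J_k\le(\log L)^C$ for all $k\le L$, and so $\R_{T_L}\subset B(0,L(\log L)^C)$;
\item[(ii)] every $x\in\R_{T_L}$ has $D(x)\le h^+$ and is visited at most $L^{10}\beta^{D(x)}$ times.
\end{itemize}
In particular $T_L\le L^{17}\beta^{h^+}$.
\end{lem}

\begin{proof}
By Corollary \ref{cor:linear} and the Borel--Cantelli lemma, almost surely for large $L$ we have $\varrho(\theta_x\omega)\le(\log L)^7$ for all $x\in\R_{T_L}$. Part (i) then follows from Proposition \ref{prop:geom}(iii), applied at the times $T_k$, and a union bound.

Let $h=h^+$, $s=\lceil h^7\rceil$ and $E=\{0\in\I,\ \CC_{-h}(0)\subset B(0,2s^\kappa)\}$. Then $E\in\GG_{2s^\kappa+1}$, and $\{D(0)>h\}\subset E\cup\{\varrho>s\}$ by Proposition \ref{prop:geom}(i). Propositions \ref{prop:upper} and \ref{prop:explore} give
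\[
\NN(D(0)>h)\le e^{-\Psi(h)+Cm(h)},
\]
with $C$ independent of $C_*$. If $C_*$ is large, Corollary \ref{cor:linear} shows that $\R_{T_L}$ contains a site of depth greater than $h$ with probability at most $e^{-m(h)}$. By \eqref{eq:orders} this is summable over $L$.

Finally, let $x\in B(0,L^2)$ satisfy $\varrho(\theta_x\omega)\le(\log L)^7$. By Proposition \ref{prop:geom}(ii) and Markov's inequality, $x$ is visited more than $L^{10}\beta^{D(x)}$ times with $P^\omega$-probability at most $L^{-9}$. A union bound completes the proof.
\end{proof}

\subsection{Lower bound estimates on $T_L$}

\begin{lem}\label{lem:slow}
Almost surely, for all large $L$, we have $T_L\ge\beta^{h^--3m(h^-)}$.
\end{lem}

\begin{proof}
Write $h=h^-$ and $m=m(h)$. We first check that on $\trap$ the walk from $0$ stays below height $h$ for $\beta^{h-3m}$ steps with $P^\omega$-probability at least $e^{-Cm}$. It follows the corridor to $o$ with probability at least $(6\beta)^{-Cm}$. We have $|U|\le h^2$, so the edges of $\I$ that leave $U$ have total conductance at most $6h^2\beta^{m+1}$. The resistance from $o$ to $x^*$ is at most $h^2\beta^{a-2m}$. The probability that the walk from $o$ leaves $U$ before hitting $x^*$ is at most the product of these two numbers (see \cite[Chapter 2]{LP}), which tends to $0$. An excursion from $x^*$ leaves $U$ with probability at most $6h^2\beta^{2m+1-h}$. So with probability tending to $1$, the first $\lceil\beta^{h-3m}\rceil$ excursions all stay in $U$.

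Let $V$ be as in Proposition \ref{prop:lower}, and put
\[
f=\big(\langle V,\LL\rangle-u|V|-m\big)^+ .
\]
By (A4) with $t=c/\lambda$, we have $\PP(f>i)\le e^{-c(m+i)/\lambda}$ for $i\ge0$. Apply Proposition \ref{prop:explore} to $\{f>i\}$ with $r=2h+i$, and sum over the integers $i\ge0$. This gives $\NN(f)\le e^{-\sqrt h}$.

Let $\mathcal H_k$ be the $\sigma$-field generated by the path of $X$ up to time $T_k$. Call $k\ge1$ \emph{favorable} if $\EE[f(\theta_{X_{T_k}}\omega)\mid\mathcal H_k]\le1$. By Corollary \ref{cor:linear} and Markov's inequality, at most $L/(8h)$ integers $k\le L$ are unfavorable, outside an event of probability $Che^{-\sqrt h}$.

Fix a possible path up to time $T_k$, ending at $z$, and let $\Gamma$ be the event that $X$ follows it. All the earlier sites of the path are strictly lower than $z$, so their neighbors lie in $z+K$. Hence $\Gamma$ is determined by $\I\cap(z+K)$ and the variables that drive the walk, and it implies $z\in\I$. We apply Proposition \ref{prop:lower} at $z$, followed by the first paragraph. For favorable $k$ this yields
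\[
\PP\big(T_{k+2h}-T_k\ge\beta^{h-3m}\mid\mathcal H_k\big)\ge p:=e^{-\Psi(h)-Cm},
\]
with $C$ independent of $C_*$.

Make a trial at each $k\in\{2h,4h,\dots\}$ with $k\le L-2h$. Its outcome is $\mathcal H_{k+2h}$-measurable. There are at least $L/(3h)$ trials, so outside the exceptional event at least $L/(5h)$ of them are favorable. Therefore
\[
\PP(T_L<\beta^{h-3m})\le Che^{-\sqrt h}+\exp(-pL/(5h)).
\]
If $C_*$ is large then $pL/(5h)\ge e^m$, and the right side is summable over $L$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{m1}]
By Lemmas \ref{lem:fast} and \ref{lem:slow},
\[
h^--C\log L\le\frac{\log T_L}{\log\beta}\le h^++C\log L .
\]
By \eqref{eq:orders} and the definition of $h^\pm$, we get $\Psi(\log T_L/\log\beta)=\log L+O(\log L/\log^{(2)}L)$. Given a large $n$, choose $L$ with $T_{L/2}\le n<T_L$. Since $\Psi$ is eventually increasing,
\begin{equation}\label{eq:final}
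\Psi(h_n)=\log L+O\Big(\frac{\log L}{\log^{(2)}L}\Big),\qquad\text{and hence}\qquad\frac{\log L}{\log^{(2)}L}\asymp\frac{h_n}{(\log h_n)^2}.
\end{equation}
By Lemma \ref{lem:fast}(i),
\[
L/2-(\log L)^C\le X_n\cdot\ell\le\|X_n\|\le L(\log L)^C .
\]
So $X_n\cdot\ell\to\infty$, and both logarithms equal $\log L+O(\log^{(2)}L)$. With \eqref{eq:final} this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{m2}(ii)]
Take $L$ as above. By \eqref{eq:orders} and \eqref{eq:final}, $h^+=h_n+O(h_n/\log h_n)$ and $\log L\asymp h_n/\log h_n$. By Lemma \ref{lem:fast}, no site visited by time $n$ has depth greater than $h^+$. By the same lemma, the time spent up to $n$ at sites of depth at most $h_n-18\log L/\log\beta$ is at most $L^{17}\cdot nL^{-18}=o(n)$.
\end{proof}

\section{Proof of Theorem \ref{m3}}\label{sec:last}

Let $M\ge8$ be a constant to be chosen, and put $\lambda_0=\log(n/p)$. We may assume that $n/p$ is large in terms of $M$.

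Apply Lemma \ref{lem:tube} with $\ell=e_1$, $a=p$ and $h=n(1+4/\lambda_0^2)$, without the subtracted term in \eqref{eq:tube}. A lattice translate of $Q_{n,p}$ lies within distance $2p$ of the segment in that lemma. On this translate the measure $\sum_j\mu_j\one_{\{y_j\}}$ has potential at least $1$. By (A1),
\[
\ca(Q_{n,p})\le\frac{\pi n}{3\lambda_0}+\frac{Cn}{\lambda_0^2}.
\]

Next apply Lemma \ref{lem:block}(i) with $F=\|\cdot\|$, $a=Mp$, $N=\lfloor n/a\rfloor$ and $\lambda=\lambda_0-\log M\ge\lambda_0/2$. The $N$ blocks are contained in $S^{(n)}$, so
\[
\ca(S^{(n)})\ge\frac{\pi n}{3\lambda_0}+\frac{n}{\lambda_0^2}\Big(\log M-1-\frac CN\sum_{i<N}(1+\xi_i)\Big).
\]
In both bounds $C$ does not depend on $M$. The event $\{\ca(S^{(n)})\le\ca(Q_{n,p})\}$ therefore implies
\[
\sum_{i<N}\xi_i\ge N(c\log M-C).
\]
By Lemma \ref{lem:block}(ii) and Chernoff's bound, this has probability at most $e^{-N}$ once $M$ is large enough. Since $N\ge n/(2Mp)$, the theorem follows. \qed

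\appendix

\section{Assorted standard estimates}

We collect the known results used above. For (A1) and (A2), see \cite[Chapters 4 and 6]{LL}.

\medskip\noindent\textbf{(A1) Capacity.} We have $G(x)=\frac{3}{2\pi\|x\|}+O(\|x\|^{-2})$ and $P_x(S\text{ hits }A)=Ge_A(x)$. Capacity is monotone and subadditive, and $\ca(B(0,r))\asymp r$. If $\mu\ge0$ is supported in $A$, then $\ca(A)\ge|\mu|^2/\langle\mu,G\mu\rangle$. If $\mu\ge0$ satisfies $G\mu\ge1$ on $A$, then $\ca(A)\le|\mu|$. Applying the lower bound to one site at each sup-norm distance from a given site shows that a connected set of diameter at least $r\ge1$ has capacity at least $cr/\log(2r)$.

\medskip\noindent\textbf{(A2) Harmonic functions.} If $\chi$ is positive and harmonic in the Euclidean ball of radius $\rho$ around $z$, then for $\|y-z\|\le\rho/2$,
\[
c\le\chi(y)/\chi(z)\le C,\qquad|\chi(y)/\chi(z)-1|\le C\|y-z\|/\rho .
\]

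\medskip\noindent\textbf{(A3) The intensity measure} \cite[Theorem 1.1]{Sz10}. For finite $A$, the trajectories that first enter $A$ at $x$ have $\nu$-measure $e_A(x)$. After the entrance they move as a simple random walk. Their reversed past is an independent simple random walk conditioned not to return to $A$.

\medskip\noindent\textbf{(A4) Occupation times.} Let $V\ge0$ be finitely supported, with $GV\le\eta$. For $|t|\le1/(2\eta)$,
\[
\EE\exp\big(t(\langle V,\LL\rangle-u|V|)\big)\le\exp(2ut^2\eta|V|).
\]
Indeed, if each visit is given an independent exponential duration of mean one, the logarithmic Laplace transform of the resulting field at $tV$ is $u\sum_{k\ge1}t^k\langle V,(G\circ V)^{k-1}1\rangle$, where $V$ acts by multiplication \cite{Sz12}. Jensen's inequality removes the durations.

\medskip\noindent\textbf{(A5) Bridges.} Let $W$ be finite. Let $\F_W$ be generated by the trajectories, with each maximal subpath inside $W$ replaced by a blank. There are finitely many blanks. Let $v_i,v_i'\in\partial W$ be the sites just before and just after the $i$-th one. By (A3) and the Markov property, the missing subpaths are independent given $\F_W$. The $i$-th \emph{bridge} equals a given path from $v_i$ to $v_i'$, with $k$ steps and nonempty interior in $W$, with probability $6^{-k}/q_i$, where $q_i$ is a normalizing constant.

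Let $\chi_v(y)$ be the probability that $S$, started at $y$, leaves $W$ at $v$, and let $G_W$ be the Green's function of $S$ killed outside $W$. The expected number of visits of the $i$-th bridge to $y\in W$ is
\[
\varphi_i(y)=\chi_{v_i}(y)\chi_{v_i'}(y)/q_i .
\]
From a stopping time at which the bridge is at $z\in W$, its expected number of visits to $y$ is $G_W(z,y)\chi_{v_i'}(y)/\chi_{v_i'}(z)$. Let $\rho={\rm dist}(y,W^c)\ge4$. Stopping at the entrance in the ball of radius $\rho/2$ around $y$ and using (A2), we obtain $\varphi_i(y)\le C/\rho$.

\medskip\noindent\textbf{(A6) Local connectivity} \cite[Proposition 1]{RS}. For $R\ge1$, with probability at least $1-C\exp(-cR^{1/6})$, the set $\I\cap B(0,R)$ is nonempty and any two of its sites are connected in $\I\cap B(0,2R)$.

\end{document}
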